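# Realizing lattice embeddings by definite fillings of lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fung and Park determined the negative-definite intersection forms bounded by sums of lens spaces with Property $X_2$. We extend this to Property $X_8$ by showing that every lattice embedding allowed by Donaldson's theorem then comes from a smooth filling. The number 8 is optimal. The same conclusion holds whenever the canonical plumbing has no $(-2)$-vertex. We also extend their equivalence of the smooth and lattice conditions from $k=2$ to $k=3$, and replace their weight bound $2k+7$ by the sharp bound $k+6$.

## 1. Introduction

Let $L=\#_iL(p_i,q_i)$. Let $G$ be the graph of its canonical negative-definite plumbing, and $\Gamma$ that of $-L$. We record weights by their absolute values and write $|G|$ for the number of vertices. The manifold $L$ bounds the positive-definite plumbing $P$ along $\Gamma$, with lattice $\Lambda$.

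Let $X$ be a smooth negative-definite filling of $L$. Donaldson's theorem [D], applied to $P\cup -X$, gives an embedding $\phi:\Lambda\to\mathbb Z^N$ with $N=|\Gamma|+b_2(X)$. Moreover $-Q_X\cong\phi(\Lambda)^\perp$ [AMP, Lemma 2.4]. Call an embedding *realized* if it arises in this way. Put
$$\delta_{\rm sm}(G)=|G|-\min_X b_2(X),\qquad \delta_{\rm lat}(G)=|G|+|\Gamma|-\min\{N:\Lambda\hookrightarrow\mathbb Z^N\}.$$
Then $\delta_{\rm sm}\le\delta_{\rm lat}$. Let $S_k$ be the set of graphs with $\delta_{\rm lat}\ge k$ that are minimal under taking induced subgraphs. Consider the conditions:

- $(a_k)$: $\delta_{\rm lat}(G)<k$. This is *Property $X_k$*.
- $(b_k)$: $G$ has no induced subgraph in $S_k$.
- $(c_k)$: every smooth negative-definite filling of $L$ has $b_2\ge |G|-(k-1)$.

**Previous results.** Aceto, McCoy and Park [AMP] proved the three conditions equivalent for $k=1$. Fung and Park [FP, Theorem B] did so for $k=2$. Both papers list $S_k$ and determine all negative-definite forms bounded by $L$ under these conditions, with computer assistance.

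For every $k$, [FP, Theorem A] shows that $(a_k)\Leftrightarrow(b_k)$, and that members of $S_k$ have at most $13k$ vertices and weights at most $2k+7$. Fung and Park also observe that $(c_8)$ does not imply $(a_8)$. Lisca [L1, L2] classified the $L$ with a filling having $b_2=0$, and Fung [F] recently treated the symplectic analogue of the case $k=1$.

**New results.**

**Theorem 1.** *Suppose that one of the following holds:*

1. *$\delta_{\rm lat}(G)\le7$, that is, $L$ has Property $X_8$;*
2. *$G$ has no vertex of weight $2$;*
3. *$\delta_{\rm sm}(G)\le2$.*

*Then every embedding $\phi:\Lambda\to\mathbb Z^N$ is realized. Hence the intersection forms of smooth negative-definite fillings of $L$ are exactly the negatives of the lattices $\phi(\Lambda)^\perp$, and $\delta_{\rm sm}(G)=\delta_{\rm lat}(G)$.*

**Corollary 2.** *The conditions $(a_3),(b_3),(c_3)$ are equivalent for every $L$. If $L$ has Property $X_8$, or $G$ has no vertex of weight $2$, then $(a_k),(b_k),(c_k)$ are equivalent for every $k$.*

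The constant 7 is optimal, by Fung and Park's example $L(9,8)$. There $\Lambda=\langle9\rangle$ embeds in $\mathbb Z$, so $\delta_{\rm lat}=8$, but there is no filling with $b_2=0$.

**Theorem 3.** *Every weight in a member of $S_k$ is at most $k+6$. This bound is attained whenever $k\equiv4\pmod 8$.*

We do not list $S_3$ or improve the bound $13k$. For $4\le k\le7$, we leave open whether $(c_k)$ implies $(a_k)$ for every $L$. Any counterexample must have $\delta_{\rm lat}\ge8$.

Our fillings are complements of sphere configurations in definite manifolds, a viewpoint Ballinger [B] used for particular lens spaces. The main new ingredient is a linear-algebraic criterion for such a configuration to exist (Proposition 4). No computer calculation is used.

## 2. Rectangles and circuits

Let $w(v)$ be the weight of $v\in\Gamma$, and put $s(v)=w(v)-\deg v\ge0$. Let $E$ be the edge set of $\Gamma$ and $c$ its number of components. Adjacent vertices have product $-1$ in $\Lambda$.

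We use Riemenschneider duality in the form of [AMP, Lemma 3.5]. A component $(2^{a_0},b_1,2^{a_1},\dots,b_j,2^{a_j})$ of $G$, with all $b_i\ge3$, corresponds to a component of $\Gamma$ with $s$-values
$$(a_0+1,\ 0^{b_1-3},\ a_1+1,\ \dots,\ 0^{b_j-3},\ a_j+1).\tag{1}$$
Exponents denote repetition. It follows that $|G|+|\Gamma|=\sum w(v)-|E|$.

Write an embedding as a matrix $(v_f)$, with rows the vertices $v$ and columns the basis vectors $f$. We discard zero columns, since they are realized by blowing up. An *entry* always means a nonzero entry, and $v$ *meets* $f$ if $v_f\neq0$. The *deficiency* of the matrix is
$$d=|G|+|\Gamma|-N=\sum_f\Big(\sum_v v_f^2-1\Big)-|E|.\tag{2}$$
Let $I$ be the bipartite graph on rows and columns with one edge for each entry. Euler's formula gives
$$d=b_1(I)+\sum_{\rm entries}(v_f^2-1)+\big(c-b_0(I)\big).\tag{3}$$
All three terms are nonnegative, because adjacent rows share a column.

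To distinct rows $u,v$ and a column $f$, assign $|u_fv_f|$ *points*, each with the sign of $u_fv_f$. Since $u\cdot v\in\{0,-1\}$, we can pair each positive point of $u,v$ with a different negative point of $u,v$. One point is left over if $u,v$ are adjacent, and none otherwise. Fix such a pairing.

A pair of points, on rows $u,v$ and columns $f,g$, is a *rectangle*. Up to sign it determines a 4-cycle
$$(u-v)\otimes(f-g)\in H_1(I;\mathbb Q).$$
A *circuit* is a minimal set of rectangles whose cycles are linearly dependent. A *square* is a circuit of four rectangles on the same two columns and on row pairs $v_1v_2,\ v_2v_3,\ v_3v_4,\ v_4v_1$, with all eight entries $\pm1$.

Given a circuit, call the rows, columns, entries and points occurring in it *live*, and the others *dead*. The *link* of a live column is the graph whose vertices are the rows with a live entry there, and whose edges are the live points there. The coefficients of the linear relation give a nowhere-zero 1-cycle on each link. We obtain three facts.

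**(L1)** Every vertex of a link has degree at least two. At a vertex of degree two, the two coefficients have equal absolute value. If the live entries of the column are $\pm1$, the link is simple. It then has at least three edges, and is a cycle if it has three or four.

**(L2)** If all coefficients have equal absolute value, the number of rectangles is even. Indeed, each entry then lies in an even number of them, while the four entries of any rectangle have negative product.

**(L3)** For two columns $f,g$, call the sign of $v_fv_g$ the *type* of $v$. Rectangles on $f,g$ join rows of opposite types, so they form a bipartite graph on the rows. By minimality, those in the circuit form a cycle if $f,g$ are its only columns, and a forest otherwise.

## 3. The construction

**Proposition 4.** *Suppose all entries have absolute value at most $2$, and either there is no circuit or the only circuit is a square. Then the embedding is realized.*

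*Proof.* **Gluing.** Take one copy $\mathbb{CP}^2_f$ for each column. For each entry $v_f$, choose in it a smooth complex curve of degree $|v_f|$, oriented according to the sign of $v_f$. These curves are spheres. In general position, their intersection points and signs are those of Section 2.

If there is a square, choose its four lines, in both of its columns, to be
$$z_2=0,\quad z_2=1\quad\text{(the rows of positive type)},\qquad z_1=0,\quad z_1=1\quad\text{(the rows of negative type)}.$$
Choose all other curves in these two columns to miss the ball of radius $2$.

A *neck* is either the square or a rectangle outside it. For a neck on columns $f,g$, take a ball around its points in each of $\mathbb{CP}^2_f$ and $\mathbb{CP}^2_g$, all balls being disjoint. Choose coordinates respecting the complex orientations, in which rows of positive type are discs $z_2=\text{const}$ and rows of negative type are discs $z_1=\text{const}$. The constants are $0$ or $1$ and agree in the two balls.

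Remove the balls and glue their boundaries by $(z_1,z_2)\mapsto(\bar z_1,z_2)$. This map reverses the orientation of $S^3$, and it reverses the chosen orientation of each boundary circle.

Doing this for every neck gives a closed oriented manifold $Z_0$, whose components are connected sums of copies of $\mathbb{CP}^2$ and $S^1\times S^3$. Its intersection lattice is $\mathbb Z^N$. Each class $\phi(v)$ is represented by an embedded oriented surface $\Sigma_v$, possibly disconnected. Two of these surfaces meet once if the vertices are adjacent, and are disjoint otherwise.

**Independence of loops.** Let $K$ be the graph whose vertices are the columns and whose edges are the necks. Let $K_v$ be the subgraph of columns and necks involving $v$. Then $H_1(Z_0)=H_1(K)$, and $\Sigma_v$ is abstractly the boundary of a three-dimensional thickening of $K_v$. We claim that
$$\bigoplus_v H_1(K_v;\mathbb Q)\longrightarrow H_1(K;\mathbb Q)$$
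is injective.

Suppose cycles $\gamma_v$ in $K_v$ sum to zero. Let $\lambda_{\nu,v}$ be the coefficient in $\gamma_v$ of the neck $\nu$, oriented from $g_\nu$ to $f_\nu$. Then $\sum_v\lambda_{\nu,v}=0$ for each $\nu$, and
$$0=\sum_v v\otimes\partial\gamma_v=\sum_\nu\Big(\sum_v\lambda_{\nu,v}\,v\Big)\otimes(f_\nu-g_\nu).$$
The term indexed by $\nu$ lies in the span of the rectangles of $\nu$. By hypothesis these spans are independent. So every term vanishes, and all $\lambda_{\nu,v}=0$.

**Surgery.** On each $\Sigma_v$, take a standard system of disjoint longitudes, avoiding the other surfaces. They map to a basis of $H_1(K_v)$. By the claim, all these curves together are independent in $H_1(Z_0;\mathbb Q)$.

Along each curve, replace the neighbourhood pair $(S^1\times D^3,S^1\times D^1)$ by $(D^2\times S^2,D^2\times S^0)$. This gives a manifold $Z_1$ in which each $\Sigma_v$ has become a union of spheres.

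Let $Z^\circ$ be the common part of $Z_0$ and $Z_1$. The map $H_2(Z^\circ)\to H_2(Z_0)$ is onto by general position. The map $H_2(Z^\circ)\to H_2(Z_1)$ is onto because independence of the curves makes $H_2(Z_1,Z^\circ)\to H_1(Z^\circ)$ injective. So both intersection lattices equal $H_2(Z^\circ)$ modulo its radical. The surfaces have not changed in $Z^\circ$, so they still represent the classes $\phi(v)$.

Let $Z$ be the connected sum of the components of $Z_1$. Tube together the components of each surface, along arcs missing the other surfaces. The resulting spheres form the configuration $\Gamma$. Their regular neighbourhoods, joined along arcs, give a copy of $P$ in $Z$. Then $X=-(Z\setminus\operatorname{int}P)$ realizes $\phi$. ∎

## 4. Deficiency at most seven

**Proposition 5.** *For any $\Gamma$, every embedding with $d\le7$ is realized.*

This implies Theorem 1(1). By (3), all entries have absolute value at most $2$. So it suffices to prove the next two lemmas.

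**Lemma 6.** *If $d\le7$, every circuit is a square.*

*Proof.* Fix a circuit. We first remove the dead rows. During this reduction we allow any integer matrix whose off-diagonal row products are $-1$ along a union of paths and $0$ elsewhere. We define $d$ by the last expression in (2).

Deleting a column with a single entry does not increase $d$. Once no such columns remain, deleting a dead row $x$ changes $d$ by $\deg x-x\cdot x$. This is positive only if $x$ is a unit vector with two neighbours. In that case its column meets only $x$ and those neighbours, and is dead by (L1). Delete both the row and the column. The neighbours become adjacent and $d$ drops by one.

We may therefore assume that all $n$ rows are live and every column has at least two entries. All rows have norm at least two, so their Gram matrix is positive definite and $n\le N$.

Let the circuit have $r$ rectangles, $p$ columns and $\ell$ entries. The links have $2r$ edges in total. The live subgraph of $I$ is connected, with first Betti number $\beta=\ell-n-p+1$.

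Put $\xi=b_1(I)-\beta$. A dead entry in a live column contributes $1$ to $\xi$, and a dead column with $j$ entries contributes $j-1$. If $\mu$ entries equal $\pm2$, then
$$d=\beta+\xi+3\mu+c-1\le7,\qquad \beta\ge r-1,\qquad \xi\ge N-p\ge n-p.\tag{4}$$

**Case $p=2$.** By (L3), the rectangles form a cycle of even length $n$. If $n\ge4$, then (4) gives $2n-3+3\mu\le7$, so the circuit is a square. If $n=2$, each column contains an entry $\pm2$, so $\mu=2$, $\xi=0$ and $c=1$. But then the two rows are orthogonal, contradicting $c=1$.

From now on $p\ge3$. Then $r\ge3$, so $\mu\le1$.

**Case $\mu=1$.** Here $r\le5$ and $2r\ge2+3(p-1)$. So $p=3$ and $r\in\{4,5\}$. Also $n\ge3$ by (L1).

If $r=5$, then $\beta=4$, $\xi=0$ and $c=1$, so the matrix is $3\times3$ with no zeros. The row containing $\pm2$ has even product with both others, contradicting $c=1$.

If $r=4$, one link is a double edge on rows $u,v$, and the other two are triangles on the same rows $u,v,t$. The live entries contribute zero to all products of distinct rows, and $d=5+\xi+c$. If $\xi=0$, then $c=3$. If $\xi=1$, a dead column gives $c=2$, while a dead entry in a live column gives a product $\pm2$. Each is impossible.

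From now on $\mu=0$. Then $3p\le2r\le16$ and $d=\ell-p+\xi-|E|$.

**Case $p=5$.** Here $r=8$ and $\xi=0$. The links are four triangles and a quadrilateral. So $\ell=16$ and there are only two dead points. Hence $|E|\le2$ and $d\ge9$.

**Case $p=4$, $r=8$.** Here $\beta=7$, $\xi=0$, $c=1$ and $n\le4$. Since $\ell=n+10\le4n$, the matrix is $4\times4$ with 14 entries. Two rows have no zeros, so they are congruent mod 2 and have the same neighbours. This is impossible in a path on four vertices.

**Case $p=4$, $r=7$.** The links have $(3,3,4,4)$ or $(3,3,3,5)$ edges. In the first case all links are cycles, so all coefficients have equal absolute value. In the second, exactly two rectangles avoid the last column. By (L3), each triangular column lies in one of them, so they connect the three triangular columns. Again all coefficients have equal absolute value. Both cases contradict (L2).

**Case $p=4$, $r=6$.** All links are triangles, $n\le4$, $\xi\le2$ and $d=8+\xi-|E|$. The live entries contribute zero to all products of distinct rows. Counting dead points mod 2, the set $E$ is the symmetric difference of:

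- a three-edge star for each dead entry in a live column;
- an edge for each dead column with two entries;
- a triangle for each dead column with three entries.

Two different stars give a 4-cycle. A star and an edge give either two edges or a vertex of degree three. Since $\Gamma$ is a union of paths, we get $|E|\le\xi$ in every case. Thus $d\ge8$.

**Case $p=3$.** Let $n_j$ rows have $j$ live entries, and call a row *full* if it has three. Then $\beta=2n_3+n_2-2$, and (4) gives $3n_3+2n_2\le12$. Any two rows lie in at most one rectangle of the circuit.

The relation says that the 1-chains on the three forests of (L3) have the same boundary up to sign. So all three forests are nonempty. By (L1) their leaves are full, so $n_3\ge2$.

If $n_3=4$, then $n_2=0$ and there is one dead column, with two entries. Five of the six pairs of rows have odd product, which is impossible.

If $n_3=3$, then $n_2\le1$. So the link of some column, say the third, is the triangle on the full rows. Two of its three rectangles use the same other column, say the first. Their common row then has degree at most one in the link of the second column, contradicting (L1).

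If $n_3=2$, each forest is a path between the full rows $y,y'$, and at most one has length one. Thus $5\le r=n_2+3\le6$, and (L2) gives $r=6$. By (4), the dead entries form exactly two columns with two entries each. There are two possibilities for the path lengths.

- *Lengths $(2,2,2)$.* The live columns contribute $\pm3$ to $y\cdot y'$, so both dead columns lie on $y,y'$. The other three rows pairwise share one column, giving a triangle in $\Gamma$.
- *Lengths $(1,2,3)$.* Write the paths as $yy'$, $yty'$ and $yuu'y'$. The live columns contribute $\pm2$ to $y\cdot u'$ and to $u\cdot y'$, so the dead columns lie on these pairs. By parity, $y,u',t,u,y'$ is a cycle in $\Gamma$.

Both are impossible. ∎

**Lemma 7.** *If $d\le7$, there is at most one square.*

*Proof.* By (3) and Lemma 6, any eight rectangles contain a square.

Two rows of the same type on $f,g$ have two points of equal sign there, and at least one of these is paired. So the rows lie in a rectangle using exactly one of $f,g$. Call it an *extra* rectangle.

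Suppose two squares use the same columns. They involve at least five rows, including three of one type and two of the other. Take four independent rectangles from their union. Add an extra rectangle for each of the four same-type pairs among these five rows. These eight rectangles contain no square, a contradiction.

Now suppose squares $Q,Q'$ use different pairs of columns. We find two rectangles outside $Q\cup Q'$. The extra rectangles on the two diagonals of $Q$ will do, unless one lies in $Q'$. In that case the squares share a column, where their links are edge-disjoint 4-cycles. They then share at most two rows. So each has a diagonal not contained in the rows of the other, and we use the extra rectangles on these two diagonals.

Add three rectangles from each of $Q,Q'$. A square among the resulting eight would be a second square on the columns of $Q$ or of $Q'$. We have just excluded this. ∎

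## 5. Graphs with no vertex of weight two

Call $v\in\Gamma$ *heavy* if $s(v)\ge2$, and *light* otherwise. A light row has weight at most three, and has two neighbours if its weight is three.

Adjacent light rows share exactly one column. Otherwise they would have weight three and be congruent mod 2, so a further neighbour of one would be adjacent to both.

**Lemma 8.** *In any circuit, every link contains a heavy row.*

*Proof.* Suppose the link of $f$ has only light rows. Its edges join non-adjacent rows, so these rows contain a cycle in the complement of $\Gamma$. A shortest such cycle has length $j=3$ or $4$, since the complement of a longer induced cycle is not a forest.

Put $y=\sum v_f\,v$, summed over this cycle. Then $y_f=j$. Also $y\cdot y\le9$ if $j=3$, and $y\cdot y\le12+4$ if $j=4$. Hence $y=jf$, and all $j$ rows have weight three.

Take the leftmost of these rows in some component of $\Gamma$, and let $u$ be its left neighbour. Then $u\cdot y=\pm1$, which is not divisible by $j$. ∎

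If $G$ has no vertex of weight $2$, then all rows are light by (1). So all entries are $\pm1$ and there is no circuit. Proposition 4 gives Theorem 1(2).

## 6. Proof of Theorem 1(3)

### Preliminaries

Regard the vertices as variables and the columns as linear forms. An embedding is then an expression of
$$\sum_{uv\in E}(u-v)^2+\sum_v s(v)\,v^2$$
as a sum of squares of integral linear forms. The displayed expression, with $v^2$ repeated $s(v)$ times, has deficiency zero. Each square saved raises the deficiency by one. We use four ways to save squares.

**(I1)** If $t$ is a sum of $j$ squares, rewriting $ta^2$ saves at least $t-j$.

**(I2)** The identity $2a^2+2b^2=(a+b)^2+(a-b)^2$ saves $2$.

**(I3)** The identity $3a^2+u^2+(u-v)^2+v^2=(a+u)^2+(a-u+v)^2+(a-v)^2$ saves $3$.

**(I4)** The following identity, the lattice form of the Fintushel–Stern rational blowdown, saves $n$:
$$na^2+(a-b_1)^2+\sum_{i=1}^n(b_i-b_{i+1})^2+b_{n+1}^2=b_1^2+\sum_{i=1}^n(a-b_i+b_{i+1})^2+(a-b_{n+1})^2.$$

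Call a vertex *bare* if $s=0$, so that it has weight two and two neighbours. Following [FP], call a vertex *bad* if it has two non-bare neighbours. Non-adjacent bare rows have disjoint supports. Otherwise they would be congruent mod 2 and have the same two neighbours.

A *thread* is a maximal string $x_1,\dots,x_{m-1}$ of bare vertices. Its *ends* are the adjoining vertices $y_0,y_1$. After changing signs of basis vectors, $x_i=e_i-e_{i+1}$. Taking products with the $x_i$ gives:

**(T)** On $e_1,\dots,e_m$, every other row equals $\alpha(e_1+\dots+e_m)$ for some integer $\alpha$, plus $-e_1$ if it is $y_0$, or plus $e_m$ if it is $y_1$.

For the rest of this section, assume $\delta_{\rm sm}(G)\le2$. By Proposition 5, no embedding has $3\le d\le7$. This has three consequences.

**(A)** All $s(v)\le3$, so all weights are at most $5$. There are at most three heavy vertices. (Use (I1) with $t=4$, or (I2) twice.)

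**(B)** If $s(y)=3$, every edge with two non-bare ends contains $y$, and every vertex at distance four from $y$ is bare. (Use (I3), or (I4) with $n=3$.)

**(C)** Suppose $b$ is bad. Raise $s(b)$ by one and lower $s$ by one at both neighbours. Then all resulting values are at most $3$, and at most one is $\ge2$. (Use (I4) with $n=1$, followed by (I1) or (I2).)

Fix an embedding, of any deficiency. We show that all entries are $\pm1$ and that there is no circuit. Proposition 4 then finishes the proof.

### Step 1. All entries are $\pm1$.

Suppose $v$ has an entry $\pm2$. If $w(v)=4$, then $v$ is isolated, contradicting (A). So $v=2e_0-e_1$, with $s(v)=3$ and two neighbours. By (C), one neighbour $x_1$ is bare. Call the other $z$.

If $x_1=-e_0-e_1$, then $x_1\equiv v\pmod 3$, which the other neighbour of $x_1$ rules out. So $x_1=e_1-e_2$. A row orthogonal to $v$ and meeting its support would be $\pm(e_0+2e_1)$, which has product $\pm2$ with $x_1$. Thus only $v,x_1,z$ can meet $e_1$.

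Let the thread of $x_1$ have columns $e_1,\dots,e_m$ and other end $y$. By (T), $y$ meets only $e_m$ among these columns. By parity $z$ meets $e_1$, and hence all of them. Since $z\cdot y=0$, these two rows share a further column $h$. So $w(z)\ge m+1$ and $m\le4$.

By (B), $m\neq4$. If $m=3$, then $s(z)\le2$ by (B). If $m=2$, then $s(z)\le1$ by (C) applied to $x_1$. In either case $w(z)=m+1$ and $z$ has a second neighbour $q$. By (B), $q$ is bare.

Let the thread of $q$ have $m'$ columns and other end $z'$. Its rows and $z'$ avoid $e_1$, and hence all the $e_i$. Taking products with $z$, we see that $q$ meets $h$ and the others do not. By (T), $y$ meets all $m'$ columns, while $z'$ meets only the last. So $y$ shares a further column with $z'$. Counting $e_m$ too, we get $w(y)\ge m'+2$.

If $m'=2$, then $q$ is bad while $v,y$ are heavy, contradicting (C). Otherwise $s(y)=3$, and the edge $vz$ contradicts (B).

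### Step 2. No two rows share four or more columns.

Suppose $y,y'$ do, with $w(y)\le w(y')$.

If their supports are equal, every other vertex is adjacent to both or neither. With weight five this gives a triangle. With weight four, they have a single common neighbour and $s(y)=s(y')=3$, contradicting (C).

So they share exactly four columns and are orthogonal. The row $y'$ has one further column $g$, and $s(y')=3$. By (B), all neighbours of $y$ are bare.

*Claim.* Suppose a thread with $m\ge3$ columns starts at $y$, and its first row meets $y$ in a column shared with $y'$. Then its other end $u$ is $y'$ or a neighbour of $y'$.

Suppose not. By (T), $y'$ is constant and nonzero on the thread's columns. The row $y$ misses at most one of them, so it restricts to $e_2+\dots+e_m$. Exactly two of the four points of $y,y'$ have each sign. Hence $m=3$, and for a suitable sign,
$$y\pm y'=e_1+2e_2+2e_3+h,$$
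where $h$ is zero or a unit vector outside the thread. But $u$ restricts to $e_3$ or $-e_1-e_2$, so it cannot be orthogonal to this vector. This proves the claim.

If $s(y)=2$, then $w(y)=4$, and $y$ has two neighbours with disjoint supports. Each is adjacent to $y'$ or meets $g$, so exactly one is adjacent to $y'$. The vertex following the other neighbour is at distance four from $y'$, and so is bare. This contradicts the claim.

If $s(y)=3$, then by (B) and (C) all neighbours of $y$ and $y'$ are bare and not bad. One neighbour of $y'$ avoids $g$. If $w(y)=4$, this neighbour is also adjacent to $y$, and so is bad. Therefore $w(y)=5$.

Now some neighbour $x$ of $y$ meets it in a shared column. It is not adjacent to $y'$, so it meets $g$. By the claim its thread ends at $y'$. The neighbour of $y'$ on the other side avoids $g$. By the claim with $y,y'$ exchanged, its thread ends at $y$. This gives a cycle in $\Gamma$, completing Step 2.

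Consequently, any two rows lie in at most one rectangle. Two rows with two points of equal sign share exactly three columns and are adjacent. Call such rows *twins*.

### Step 3. A bare row has at most one runner.

A *runner* of a bare row $x=e_1-e_2$ is a row meeting its support, other than $x$ and its neighbours. Two runners would be twins:
$$y=e_1+e_2+e_3+h,\qquad y'=-e_1-e_2+e_3+h',$$
where $h,h'$ have disjoint supports avoiding $e_1,e_2,e_3$.

Each neighbour $z,z'$ of $x$ meets exactly one of $e_1,e_2$. Since $\Gamma$ has no cycles, one of them, say $z'$, is adjacent to neither twin. Then $z'\cdot(h-h')=\pm2$, so $z'$ is not bare. If $h=0$, then $z'$ also meets $e_3$ and shares four columns with $y'$. So $h\ne0$, and likewise $h'\ne0$. Both twins are therefore heavy.

By (C), $x$ is not bad, so $z$ is bare. By the computation just made, $z$ must be adjacent to a twin, which by symmetry we take to be $y$. Thus $z,x$ is a thread with ends $y,z'$. By (B), $s(y')\le2$.

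Rename the columns as in (T) for this thread. For some further column $f$,
$$y=e_2+e_3+f+\cdots,\qquad y'=-e_1-e_2-e_3+f.$$
Now $z'\cdot y'=0$ and (T) force $z'=e_3+f+\cdots$. So $z'$ and $y$ are twins, although they are not adjacent. This is a contradiction.

### Step 4. There are no two disjoint pairs of twins.

Suppose there are. By (B), all $s(v)\le2$. By (A), one of the four twins, say $y$, is light. It has weight three and a second neighbour $a$. Its twin $y'$ cannot have the same support, since $a$ would then be adjacent to both. So $y'$ has exactly one further column $g$, and a second neighbour $a'$.

By parity, $a$ and $a'$ both meet $g$. If $a$ were bare, it would have the two runners $y',a'$. Hence $y$ is bad, and by (C) every heavy vertex is a neighbour of $y$.

The other pair therefore also has a light member $u$, and the same argument applies to it. Its twin is heavy, so equals $a$, and $u$ is adjacent to $y'$. This gives a 4-cycle in $\Gamma$.

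### Step 5. A circuit has at least four long rows.

Call a live row *short* if it has two live entries, and *long* otherwise. Rows in a common rectangle of the circuit are *partners*. By (L1), a short row has at least two partners and a long row at least three.

The partners of a short row have the same type on its two live columns. So they are pairwise twins, and there are exactly two. By Step 4, neither is short, and no other short row has the same two partners. Thus short rows correspond injectively to edges of $\Gamma$ between long rows.

Suppose there are at most three long rows. Counting partners, they form a path $y_1y_2y_3$ in $\Gamma$, they are pairwise partners, and there are two short rows. The circuit then has seven rectangles. Every live entry outside $y_2$ lies in exactly two of them. Following these entries through $y_1$, $y_3$ and the short rows shows that all coefficients have equal absolute value. This contradicts (L2).

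### Step 6. There is no circuit.

Suppose there is one. By Step 3, bare rows are dead.

Call a bare row $x$ *special* if it meets a live column. By Step 3 and (L1), this column meets exactly $x$, its two neighbours and its runner $y$. Its link is a triangle, so $x$ is bad. The runner is long, since the neighbours of $x$ are not twins. The second column of $x$ meets only $x$ and $y$, so it is dead and $w(y)\ge4$. By (C), every heavy vertex other than $y$ is a neighbour of $x$.

Let $\mathcal L$ be the set of light long rows. It is nonempty by (A) and Step 5. A row $v\in\mathcal L$ has three entries, all live, so each bare neighbour of $v$ is special. If $v$ has no bare neighbour, then by (C) every heavy vertex is adjacent to it. In either case there are at most two heavy vertices.

By Lemma 8 there is at least one heavy vertex. If there were only one, it would meet all three columns of each $v\in\mathcal L$, and so be adjacent to $v$. Then $|\mathcal L|\le2$, contradicting Step 5. So there are exactly two heavy vertices, and $|\mathcal L|\ge2$.

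Each bare neighbour of a row $v\in\mathcal L$ is therefore followed by a heavy vertex. At most one member of $\mathcal L$ can be the only non-bare vertex between the two heavy vertices. Hence some $v\in\mathcal L$ has a special neighbour $x$ and a light non-bare neighbour $a$. Let $y_1$ be the other neighbour of $x$, and $y_2$ its runner. These are the heavy vertices. By (B) applied to the edge $va$, we have $s(y_1)=s(y_2)=2$.

Let $e_1,e_2,e_3$ be the columns of $v$, with $e_1$ meeting $x$. Each $y_i$ is orthogonal to $v$, so it meets exactly one of $e_2,e_3$. By Lemma 8, we may assume $y_1$ meets $e_2$ and $y_2$ meets $e_3$. The rectangle of $y_1,y_2$ uses $e_1$ and a new column $e_4$. So the columns of $y_2$ are $e_1,e_3,e_4$ and the dead column of $x$. In particular $y_2$ has two neighbours and is not adjacent to $y_1$.

By (C), $y_2$ has a bare neighbour $x'$. It meets $e_3$ or $e_4$, so it is special, and its runner must be $y_1$. Its live column is therefore $e_4$. Thus the columns of $y_1$ are $e_1,e_2,e_4$ and the dead column of $x'$.

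The other neighbour $u$ of $x'$ is light and is a partner of both $y_i$. Hence its columns are $e_2,e_3,e_4$.

Finally, $a$ avoids the columns of $x$ and $x'$, and meets exactly one of $e_2,e_3$. So it is adjacent to $v$, to $u$ and to one of the $y_i$. This is impossible, and Theorem 1 is proved. ∎

Corollary 2 follows, since $(c_k)$ says that $\delta_{\rm sm}(G)<k$.

## 7. Proof of Theorem 3

Suppose $G\in S_k$ has a vertex $g$ of weight $m+2\ge k+7$. By (1), it corresponds to a thread with $m\ge6$ columns and ends $y_0,y_1$.

The dual of $G-g$ is obtained by deleting this thread, keeping all other $s$-values, and discarding any isolated vertex of weight one. By minimality,
$$\delta_{\rm lat}(G-g)\le k-1\le m-6.\tag{5}$$
Lagrange's four-square theorem and (I1) now give $s(v)\le m-2$, and so $w(v)\le m$, for every $v\in\Gamma$.

Take an embedding with $d\ge k$, and consider the integers $\alpha$ in (T). If they all vanish, deleting the thread's rows and columns preserves $d$, contradicting (5). This deletion is the argument of [FP, Lemma 6.2].

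A row other than $y_0,y_1$ with $\alpha\ne0$ would equal $\pm(e_1+\dots+e_m)$. It would be adjacent to both ends, which is impossible. So by symmetry we may assume $\alpha(y_0)\ne0$. The bound $w\le m$ and the equation $y_0\cdot y_1=0$ then force
$$y_0=e_2+\dots+e_m+f_1,\qquad y_1=e_m-f_1+\cdots,$$
where $f_1$ is a new column and $\alpha(y_1)=0$. Thus $y_0$ has two neighbours and $s(y_0)=m-2$.

By Legendre's theorem, integers that are not sums of three squares are congruent to $0$, $4$ or $7$ mod $8$. So $m-2$ or $m-4$ is a sum of three squares. If there were a second heavy vertex, then (I1), preceded if necessary by (I2), would give $\delta_{\rm lat}(G-g)\ge m-5$. By (5), every vertex other than $y_0$ is therefore light.

Put $u_0=y_0$, $u_1=y_1$ and $f_0=e_m$. Let $u_{j+2}$ be the vertex following $u_j$, moving away from the thread. For $j\ge2$, the row $u_j$ avoids $e_1,\dots,e_m$. We show by induction on $j\ge1$ that $u_j$ has support $\{f_{j-1},f_j,f_{j+1}\}$ for a new column $f_{j+1}$, and that $u_{j+1}$ exists and meets $f_j,f_{j+1}$.

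The vertex $u_{j-1}$ has two neighbours, so $u_{j+1}$ exists. Being orthogonal to $u_0,\dots,u_{j-2}$, it avoids $f_1,\dots,f_{j-1}$ in turn. Being adjacent to $u_{j-1}$, it meets $f_j$. It is orthogonal to $u_j$, which meets $f_{j-1}$ and $f_j$, so the two rows share a new column $f_{j+1}$. Since $u_j$ is light, it has exactly these three entries and has two neighbours.

The induction makes $\Gamma$ infinite, a contradiction. So all weights are at most $k+6$.

For sharpness, let $n=k+3\equiv7\pmod8$ and $G=(n+3,2^{n-1})$. By (1) and (I4), $\delta_{\rm lat}(G)\ge n\ge k$, so $G$ contains a member of $S_k$. Deleting the first vertex leaves the dual lattice $\langle n\rangle$. Since $n$ needs four squares, the remaining graph has $\delta_{\rm lat}=n-4<k$ and contains no member of $S_k$. Hence some member of $S_k$ contains the vertex of weight $n+3=k+6$. ∎
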